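\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uq}{\underline{q}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KBS}{\mathsf{KBS}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dLL}{\mathbb{LL}}
\DeclareMathOperator{\LL}{LL}
\newcommand{\oLL}{\overline{\LL}}
\DeclareMathOperator{\JW}{JW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rex}{rex}
\DeclareMathOperator{\id}{id}
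\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Soergel calculus for $K$-theory Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the monoidal category of $K$-theory Bott--Samelson bimodules by generators and relations, over $\Z$ and for every simply connected Kac--Moody root datum. The generators are those of Elias and Williamson, and each relation involves at most three colors. The category has no grading, and the relations acquire new terms. We find these terms by forward substitution in localization matrices. The relations are given in closed form unless the Dynkin diagram contains $G_2$, $B_3$ or $C_3$. For these subdiagrams, the coefficients are given by a finite triangular recursion.
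\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be the Weyl group of a Kac--Moody root datum with character lattice $X$. Soergel bimodules are built from the symmetric algebra of $X$, which is the torus-equivariant cohomology of a point. Replacing cohomology by $K$-theory replaces this ring by the group algebra $R=\kk[X]$. Tensor products of the bimodules $B_s=R\otimes_{R^s}R$ form the monoidal category $\KBS$ of \emph{$K$-theory Bott--Samelson bimodules}. Summands of their direct sums are the $K$-theory Soergel bimodules of Eberhardt \cite{Eb}. These describe both $K$-motives on flag varieties and tilting sheaves with arbitrary monodromy \cite{Eb,Ta,EE}.

Much of the usefulness of ordinary Soergel bimodules comes from their presentation by generators and relations, due to Elias--Khovanov, Elias, and Elias--Williamson \cite{EK,ElDih,EW}. The problem of finding such a calculus in $K$-theory goes back to \cite{Eb}. The purpose of this paper is to solve it.

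It is clear what the generators should be: boxes labeled by $R$, two dots $\epsilon,\eta$ and two trivalent vertices $\mu,\nu$ for each $s\in S$, and a $2m$-valent vertex $\beta_{st}$ whenever $st$ has finite order $m$. The difficulty is that $R$ is not graded. In the classical theory, the grading determines $\beta_{st}$ up to a scalar and limits the terms that can occur in a relation. Neither constraint is available here.

Our starting point is the method used by Sandvik \cite{SaDL} to compute the classical relation of type $H_3$. He attaches to each double leaf one entry of the localization matrix, shows that the resulting linear system is triangular, and solves it by forward substitution. Triangularity makes no use of the grading. We show that in $K$-theory all the divisions in the forward substitution are exact (Theorem~\ref{thm:forward}). The method therefore produces relations with integral coefficients, and our main theorem says that these relations are complete.

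\begin{theorem}\label{thm:main}
Let $\kk$ be an integral domain, for example $\Z$, and suppose that the root datum has fundamental weights. Let $\KD$ be the $\kk$-linear monoidal category with the generators above and the following relations, together with their upside-down versions:
\begin{enumerate}
\item the $1$-color relations of \S\ref{ss:one};
\item the $2$-color relations \eqref{eq:cyc}, \eqref{eq:assoc} and \eqref{eq:dot};
\item one $3$-color relation \eqref{eq:zam} for each finite standard parabolic subgroup of rank $3$.
\end{enumerate}
Then evaluation of diagrams is a monoidal equivalence $\KD\to\KBS$.
\end{theorem}

Two kinds of relation involve coefficients. The first expresses a dotted $2m$-valent vertex through an element $\JW_{s,t}$, which plays the role of the Jones--Wenzl projector. The second is the $3$-color relation. In the next statement, a symbol such as $[15,24]$ denotes the diagram on the strands $s,t,s,t,\ldots$ in which the listed sets of strands are joined and all other strands end in dots.

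\begin{theorem}\label{thm:closed}
\begin{enumerate}
\item For $m=2$ one may take $\JW_{s,t}=[\,]$, and for $m=3$ one may take
\[\JW_{s,t}=[13]+[24]-[\,].\]
\item For $m=4$, with $\alpha_t$ short and $T=\ee^{-\alpha_t}$, one may take
\begin{align*}
\JW_{s,t}={}&[15,24]+[26,35]+[13,46]+[246]+(1+T)[135]\\
&-[24]-[26]-[46]-[15]-(1+T)\bigl([13]+[35]\bigr)+(2+T)[\,].
\end{align*}
\item In types $A_1\times I_2(m)$ and $A_3$, the $3$-color relation has no lower terms.
\end{enumerate}
\end{theorem}

In particular, the presentation is in closed form in all simply laced types. For the dotted vertex of type $G_2$ and the $3$-color relations of types $B_3$ and $C_3$, the coefficients are defined by the finite recursions \eqref{eq:jwrec} and \eqref{eq:rec}. We have not tabulated them, and we do not know whether lower terms can be avoided in types $B_3$ and $C_3$. No step of the paper relies on a computer.

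\begin{remark}
The closest earlier works known to us are the following. Sandvik \cite{SaMon} develops a Soergel calculus for monodromic Hecke categories. These are indexed by fixed monodromy parameters, whereas $\KBS$ lives over the whole torus of parameters. The recent preprint \cite{Mult} studies multiplicative Soergel bimodules for affine $\mathfrak{sl}_2$, where there are no $2m$-valent vertices, and adapts Abe's treatment \cite{Abe} of Libedinsky's light leaves \cite{Lib} to the multiplicative setting. We therefore claim no novelty for the existence of a light leaves basis for bimodules. Triangular substitution was also used in type $H_3$ by Nechitailo \cite{Ne}.

Localization matrices come from \cite{EW,EWloc}. Our proof of completeness borrows from \cite[\S7]{EW} the idea of inducting on the width of a diagram. Since our relations are different, we give the argument in full.
\end{remark}

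\section{$K$-theory Soergel Bimodules and Diagrams}

\subsection{Root data}

Let $X$ be a lattice of finite rank, with simple roots $\alpha_s\in X$ and simple coroots $\alpha_s^\vee\in X^\vee$ indexed by a finite set $S$. We assume that $(\langle\alpha_s^\vee,\alpha_t\rangle)$ is a generalized Cartan matrix. We also assume that there are \emph{fundamental weights} $\varpi_s\in X$ with $\langle\alpha_t^\vee,\varpi_s\rangle=\delta_{s,t}$. The Weyl group $W$ acts faithfully on $X$, and $st$ has order $m_{st}\in\{2,3,4,6,\infty\}$ for $s\neq t$.

Fix an integral domain $\kk$. Put $R=\kk[X]$, with basis $\{\ee^\lambda\}_{\lambda\in X}$, and $Q=\Frac(R)$.

An expression is a word $\ux=(s_1,\ldots,s_k)$ in $S$, of length $|\ux|=k$. A reduced expression is called a \emph{rex}. Let $\Sub(\ux)=\{0,1\}^k$ be the set of subexpressions, and let $\one=(1,\ldots,1)$. For $\be\in\Sub(\ux)$, put
\[\ux_i^{\be}=s_1^{e_1}\cdots s_i^{e_i}\qquad\text{and}\qquad\ux^{\be}=\ux_k^{\be}.\]
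Let $\Sub^w(\ux)$ be the set of $\be$ with $\ux^{\be}=w$. In the \emph{path dominance order}, $\bc\le\be$ means that $\ux_i^{\bc}\le\ux_i^{\be}$ for every $i$. The $i$-th step of $\be$ has type $Ue_i$ if $\ux_{i-1}^{\be}s_i>\ux_{i-1}^{\be}$, and type $De_i$ otherwise.

\subsection{Demazure operators}

Put $\chi_s=1-\ee^{-\alpha_s}$, so that $s(\chi_s)/\chi_s$ is a unit. The Demazure operator $\partial_s:R\to R^s$ is
\[\partial_s(f)=f/\chi_s+s(f/\chi_s).\]
Note that $\partial_s(1)=1$. A direct check shows that $(1,-\ee^{s\varpi_s})$ and $(1,\ee^{-\varpi_s})$ are dual $R^s$-bases of $R$ for the trace $\partial_s$. Hence $R^s\subset R$ is a Frobenius extension. For $\be\in\Sub(\ux)$, define
\[\zeta(\be)=\prod_{i=1}^k\ux_i^{\be}(\chi_{s_i})\qquad\text{and}\qquad
\gamma(\be)=\prod_{i\text{ of type }U0\text{ or }D1}\ux_i^{\be}(\chi_{s_i}).\]

Suppose that $m=m_{st}<\infty$. We write $\ua=(s,t,\ldots)$ and $\ub=(t,s,\ldots)$ for the alternating words of length $m$. Let $W_{st}=\langle s,t\rangle$, and let $\pi=\prod(1-\ee^{-\alpha})$, the product being over the positive roots of $W_{st}$. Then $\pi/\chi_r$ is $r$-invariant for $r\in\{s,t\}$.

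Demazure's formula \cite{De} states that the alternating product $\partial_s\partial_t\cdots$ of $m$ operators sends $f$ to $\sum_{w\in W_{st}}w(f/\pi)$. By linear independence of automorphisms, this is equivalent to
\begin{equation}\label{eq:rowsum}
\sum_{\be\in\Sub^w(\ua)}\frac{w(\pi)}{\zeta(\be)}=1\qquad\text{for all }w\in W_{st}.
\end{equation}

\begin{lemma}\label{lem:point}
There are $a_j,a_j'\in R$ such that $\sum_j a_j\,w(a_j')=\delta_{w,1}\,\pi$ for all $w\in W_{st}$.
\end{lemma}
\begin{proof}
It is enough to treat $\kk=\Z$. Steinberg \cite[\S2]{St} constructs weights $\lambda_v$, for $v\in W_{st}$, such that the matrix $M=(\ee^{w\lambda_v})_{w,v}$ has determinant $\pi^{|W_{st}|/2}$ up to a unit. Since $X$ has fundamental weights, the $\lambda_v$ lift to $X$. The elements $w\lambda_v-\lambda_v$ do not depend on the lifts, so the determinant formula persists.

Let $E$ be the diagonal matrix with entries $w(\pi)$. By Demazure's formula, $G=M^\top E^{-1}M$ has entries in $R$. Its determinant is a unit. The lemma is the row $w=1$ of the identity $(MG^{-1})M^\top=E$.
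\end{proof}

\subsection{Bott--Samelson bimodules}

For $\ux=(s_1,\ldots,s_k)$, let
\[B_{\ux}=B_{s_1}\otimes_R\cdots\otimes_RB_{s_k}=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_k}}R.\]
The category $\KBS$ has these objects, and its morphisms are all bimodule maps.

An element $b=f_0\otimes\cdots\otimes f_k$ defines a function on $\Sub(\ux)$ by $b(\be)=\prod_i\ux_i^{\be}(f_i)$. For example, consider the following elements of $B_s$:
\[\Delta_s=1\otimes1-\ee^{s\varpi_s}\otimes\ee^{-\varpi_s},\qquad
\Delta_s'=1\otimes1-\ee^{\varpi_s}\otimes\ee^{-\varpi_s}.\]
At the subexpressions $0$ and $1$, the first takes the values $\chi_s$ and $0$, and the second takes the values $0$ and $s(\chi_s)$.

The elements $\Delta_s$ and $1\otimes1$ form a left $R$-basis of $B_s$. Hence $B_{\ux}$ has a left basis $\{t_{\be}\}$, where the $i$-th tensor factor of $t_{\be}$ is $\Delta_{s_i}$ if $e_i=0$ and $1\otimes 1$ if $e_i=1$. We have
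\begin{equation}\label{eq:tbasis}
t_{\be}(\bc)=0\text{ unless }c_i\le e_i\text{ for all }i,\qquad
t_{\be}(\be)=\prod_{e_i=0}\ux_i^{\be}(\chi_{s_i}).
\end{equation}
Thus $Q\otimes_RB_{\ux}$ is the space of all $Q$-valued functions on $\Sub(\ux)$. Finally, there is a left $R$-linear map $\tr:B_{\ux}\to R$ given by
\[\tr(b)=f_0\,\partial_{s_1}\bigl(f_1\,\partial_{s_2}(\cdots\partial_{s_k}(f_k))\bigr)=\sum_{\be}\frac{b(\be)}{\zeta(\be)}.\]

\subsection{Generating morphisms}

Each $f\in R$ gives an endomorphism of $R$, called a \emph{box}. The Frobenius extension $R^s\subset R$ makes $B_s$ a Frobenius algebra object, with structure maps
\[\epsilon(f\otimes g)=fg,\quad\eta(1)=\Delta_s,\quad
\mu(f\otimes g\otimes h)=f\partial_s(g)\otimes h,\quad
\nu(f\otimes g)=f\otimes1\otimes g.\]
We write $\cup=\nu\eta$ and $\cap=\epsilon\mu$. For $m_{st}<\infty$, we use Lemma~\ref{lem:point} to define
\[\beta_{st}:B_{\ua}\to B_{\ub},\qquad b\mapsto\sum_j\tr(ba_j')\otimes1\otimes\cdots\otimes1\otimes a_j.\]
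This is the usual construction through $R\otimes_{R^{W_{st}}}R$ (compare \cite{ElDih}). For $\bff\in\Sub^w(\ub)$, the lemma gives
\begin{equation}\label{eq:beta}
(\beta_{st}b)(\bff)=\sum_{\be\in\Sub^w(\ua)}\frac{w(\pi)}{\zeta(\be)}\,b(\be).
\end{equation}
The right action of $f\in R$ multiplies the values on $\Sub^w$ by $w(f)$. So \eqref{eq:beta} shows that $\beta_{st}$ is a bimodule map.

We use the same symbols for the generators of a free $\kk$-linear strict monoidal category whose objects are the expressions. A \emph{layer} is a morphism $\id\otimes g\otimes\id$ with $g$ a generator. A \emph{diagram} is a composable sequence of layers. Its \emph{width} is the greatest length of a word occurring in it, the source and target included.

Let $\DD$ be the operation of turning a diagram upside down. It fixes boxes and exchanges $\epsilon$ with $\eta$, $\mu$ with $\nu$, and $\beta_{st}$ with $\beta_{ts}$. Coefficients in $R$ always act by boxes on the far left. A path $p$ of braid moves between rexes gives a diagram $\beta_p$, called a \emph{rex move}.

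\subsection{Light leaves and double leaves}\label{ss:leaves}

Fix a rex $\rex(w)$ for every $w\in W$. Whenever $vs>v$, fix a rex move $\rho:\rex(v)s\to\rex(vs)$, and put $\bar\rho=\DD\rho$.

Given $w\in W$ and $s\in S$, let $v$ be the smaller of $w$ and $ws$, and write $\uv=\rex(v)$. Define $\tau:\uv s\to\rex(w)$ by
\[\tau=\id_{\uv}\otimes\epsilon\quad\text{if }w=v,\qquad\qquad\tau=\rho\quad\text{if }w=vs.\]
For $u\in\{v,vs\}$, the \emph{step map} $\sigma:\rex(u)s\to\rex(w)$ is
\[\sigma=\begin{cases}\tau&\text{if }u=v\quad(\text{types }U0,U1),\\
\tau\circ(\id_{\uv}\otimes\mu)\circ(\bar\rho\otimes\id_s)&\text{if }u=vs\quad(\text{types }D0,D1).\end{cases}\]

The \emph{light leaf} $\LL_{\be}:\ux\to\rex(\ux^{\be})$ is defined recursively. For the empty word it is the ident. For $\ux=\ux_0s$ it is $\sigma\circ(\LL_{\be_0}\otimes\id_s)$, where $\be_0$ is $\be$ without its last entry. It has width $|\ux|$. Put $\oLL_{\be}=\DD\LL_{\be}$. For $\be\in\Sub^w(\ux)$ and $\bff\in\Sub^w(\uy)$, the \emph{double leaf through $w$} is
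\[\dLL_{\be,\bff}=\oLL_{\bff}\circ\LL_{\be}:\ux\to\uy.\]

\section{Localization}

In this section, diagrams are evaluated in $\KBS$.

\subsection{Localization matrices}

A bimodule map $\varphi:B_{\ux}\to B_{\uy}$ is determined by its \emph{localization matrix} $\Lambda(\varphi)$, defined by
\[(\varphi b)(\bff)=\sum_{\be}\Lambda(\varphi)_{\bff,\be}\,b(\be).\]
Since $W$ acts faithfully on $R$, right linearity forces $\Lambda(\varphi)_{\bff,\be}=0$ unless $\ux^{\be}=\uy^{\bff}$. Composition corresponds to matrix multiplication, and
\[\Lambda(\varphi\otimes\psi)_{\bff\bff',\be\be'}=\Lambda(\varphi)_{\bff,\be}\cdot\ux^{\be}\bigl(\Lambda(\psi)_{\bff',\be'}\bigr).\]

The matrix of $\beta_{st}$ is given by \eqref{eq:beta}. The nonzero entries for the other generators are as follows, where $e\equiv e_1+e_2$ modulo $2$:
\[\Lambda(\epsilon)_{\varnothing,0}=1,\quad\Lambda(\eta)_{0,\varnothing}=\chi_s,\quad
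\Lambda(\nu)_{e_1e_2,e}=1,\quad\Lambda(\mu)_{e,e_1e_2}=1/s^{e_1}(\chi_s).\]
By \eqref{eq:rowsum}, every rex move has $(\one,\one)$-entry equal to $1$. For any diagram $\varphi$, we have
\begin{equation}\label{eq:dual}
\Lambda(\DD\varphi)_{\be,\bff}=\frac{\zeta(\be)}{\zeta(\bff)}\Lambda(\varphi)_{\bff,\be}.
\end{equation}
Indeed, this holds for the generators and is compatible with composition and tensor product. In particular, an identity between diagrams in $\KBS$ remains true upside down.

\subsection{Localizing light leaves}

The first lemma is the $K$-theoretic form of the triangularity in \cite[Proposition 6.6]{EW} and \cite[\S3]{SaDL}.

\begin{lemma}\label{lem:tri}
The row $\bc$ of $\Lambda(\oLL_{\be})$ is zero unless $\bc\le\be$. The only nonzero entry in the row $\be$ is $\Lambda(\oLL_{\be})_{\be,\one}=\gamma(\be)$.
\end{lemma}
\begin{proof}
For each $i$, the diagram $\oLL_{\be}$ ends with $\oLL_{(e_1,\ldots,e_i)}\otimes\id$. If the row $\bc$ is nonzero, then $\ux_i^{\bc}$ is expressed by a subexpression of $\rex(\ux_i^{\be})$. Hence $\ux_i^{\bc}\le\ux_i^{\be}$.

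A rex for $u$ has $\one$ as its only subexpression for $u$. So the row $\be$ has a single nonzero entry, which is a product of one entry from each reversed step map. That entry is $1$ in types $U1$ and $D0$. In types $U0$ and $D1$ it comes from $\eta$ or $\cup$, and it equals $\ux_i^{\be}(\chi_{s_i})$.
\end{proof}

Put $b_{\be}=\oLL_{\be}(1\otimes\cdots\otimes1)\in B_{\ux}$. Then $b_{\be}(\bc)=0$ unless $\bc\le\be$, and $b_{\be}(\be)=\gamma(\be)$.

\begin{lemma}\label{lem:basis}
The elements $b_{\be}$, for $\be\in\Sub(\ux)$, form a left $R$-basis of $B_{\ux}$.
\end{lemma}
\begin{proof}
The matrices $(b_{\be}(\bc))$ and $(t_{\be}(\bc))$ are both triangular. By \eqref{eq:tbasis}, it suffices to compare the products of their diagonal entries.

Fix $i$ and the entries $e_1,\ldots,e_{i-1}$, and put $u=\ux_{i-1}^{\be}$. In each product, exactly one value of $e_i$ contributes a factor at position $i$. That factor is $u(\chi_{s_i})$ up to a unit, and it occurs $2^{k-i}$ times. The two determinants therefore differ by a unit.
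\end{proof}

\begin{lemma}\label{lem:surj}
For every $w\in W$, the map $B_{\ux}\to R^{\Sub^w(\ux)}$ given by $b\mapsto\bigl((\LL_{\be}b)(\one)\bigr)_{\be}$ is surjective.
\end{lemma}
\begin{proof}
We induct on $|\ux|$, the empty word being clear. Write $\ux=\ux_0s$, and let $v$ be the smaller of $w$ and $ws$. The coordinates are of two kinds. The $U$-coordinates are indexed by $\be_0\in\Sub^v(\ux_0)$, and the $D$-coordinates by $\be_0\in\Sub^{vs}(\ux_0)$.

For $b\in B_{\ux_0}$, the $U$-coordinates of $b\otimes(1\otimes1)$ are the elements $(\LL_{\be_0}b)(\one)$. By induction, these can be prescribed arbitrarily.

Now put $d=\Delta_s'$ if $w=v$, and $d=\Delta_s$ if $w=vs$. The $U$-coordinates of $b\otimes d$ vanish. Its $D$-coordinates are the elements $(\LL_{\be_0}b)(\one)$, multiplied by the unit $v(\chi_s/s(\chi_s))$ in the first case and by $1$ in the second. These can also be prescribed arbitrarily.
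\end{proof}

\subsection{Forward substitution}

Fix $\ux$ and $\uy$. List the double leaves as $\dLL_i=\dLL_{\be^i,\bff^i}$, in such a way that $\be^i\le\be^j$ and $\bff^i\le\bff^j$ together imply $j\le i$. Following \cite{SaDL}, put
\[\lambda_i(\varphi)=\Lambda(\varphi)_{\bff^i,\be^i}.\]
By Lemma~\ref{lem:tri} and \eqref{eq:dual}, we have $\lambda_i(\dLL_j)=0$ for $j>i$, and
\[\lambda_i(\dLL_i)=\gamma(\be^i)\gamma(\bff^i)\,\zeta(\one)/\zeta(\be^i)\neq0.\]
Here $\one$ is taken in $\Sub(\rex(\ux^{\be^i}))$.

\begin{theorem}\label{thm:forward}
Let $\varphi:B_{\ux}\to B_{\uy}$ be a bimodule map. The elements defined by
\begin{equation}\label{eq:rec}
c_i(\varphi)=\frac{\lambda_i(\varphi)-\sum_{j<i}c_j(\varphi)\lambda_i(\dLL_j)}{\lambda_i(\dLL_i)}
\end{equation}
lie in $R$, and $\varphi=\sum_ic_i(\varphi)\dLL_i$. The double leaves form a left $R$-basis of $\Hom(B_{\ux},B_{\uy})$.
\end{theorem}
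\begin{proof}
By triangularity, the matrices $\Lambda(\dLL_i)$ are linearly independent over $Q$. Their number is the number of entries in which $\Lambda(\varphi)$ can be nonzero. Hence $\varphi=\sum c_{\be,\bff}\dLL_{\be,\bff}$ with $c_{\be,\bff}\in Q$, and applying the $\lambda_i$ gives \eqref{eq:rec}. It remains to prove that the coefficients lie in $R$.

After subtracting the terms whose coefficients lie in $R$, we may assume that no nonzero coefficient lies in $R$. Suppose that $\varphi\ne0$. Choose $w$ maximal such that some double leaf through $w$ has a coefficient $c_{\be,\bff}\neq0$. By Lemma~\ref{lem:surj}, there is $b\in B_{\ux}$ with $(\LL_{\be'}b)(\one)=\delta_{\be,\be'}$ for all $\be'\in\Sub^w(\ux)$. The function $\varphi(b)$ vanishes on $\Sub^z(\uy)$ for all $z>w$. On $\Sub^w(\uy)$ it agrees with $\sum_{\bff'}c_{\be,\bff'}b_{\bff'}$.

On the other hand, Lemma~\ref{lem:basis} gives $\varphi(b)=\sum_{\bff'}r_{\bff'}b_{\bff'}$ with $r_{\bff'}\in R$. We claim that $r_{\bff'}=0$ whenever $\uy^{\bff'}>w$. Otherwise, at a maximal counterexample $\bff'$, the function $\varphi(b)$ would take the nonzero value $r_{\bff'}\gamma(\bff')$. Comparing the two expansions on $\Sub^w(\uy)$ now gives $c_{\be,\bff}=r_{\bff}\in R$, a contradiction.
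\end{proof}

\section{The Relations}

We now list the relations and verify them in $\KBS$.

\subsection{The $1$-color relations}\label{ss:one}

Boxes add and multiply as in the $\kk$-algebra $R$. For each $s$, the maps $\mu,\eta,\nu,\epsilon$ satisfy the axioms of a Frobenius algebra object. In addition,
\begin{equation}\label{eq:one}
\epsilon\eta=\chi_s,\qquad\mu\nu=\id_s,\qquad
\id_s\otimes f=s(f)\otimes\id_s+\frac{f-s(f)}{\chi_s}\otimes\eta\epsilon\quad(f\in R).
\end{equation}
These relations are immediate from the localization matrices. Note that $\mu\nu$ is the identity, whereas classically it is zero.

Taking $f=\ee^{-\varpi_s}$ in \eqref{eq:one} gives $\eta\epsilon=\id_s-\ee^{s\varpi_s}\otimes\id_s\otimes\ee^{-\varpi_s}$. Insert this into the middle strand of $(\id\otimes\mu)(\nu\otimes\id)=\nu\mu$. The result is
\begin{equation}\label{eq:neck}
\id_{ss}=\nu\mu-(\id_s\otimes\ee^{s\varpi_s}\otimes\id_s)\,\nu\mu\,(\id_s\otimes\ee^{-\varpi_s}\otimes\id_s).
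\end{equation}

A \emph{forest} is a diagram, possibly with boxes, whose components are one-colored trees that meet the boundary. By the Frobenius axioms, a forest without boxes is determined by a noncrossing partition of its boundary points. Every forest can be drawn with the layers $\mu,\epsilon$ first and the layers $\nu,\eta$ afterwards, with boxes only at the top and bottom. It then has width at most the length of the longer of its source and target. Its shortest word has one letter for each block that meets both the source and the target.

For a noncrossing partition $P$ with one-colored blocks, let $[P]:\varnothing\to\uz$ be the corresponding forest. We omit singleton blocks from the notation. The function $[P](1)$ vanishes at $\bc$ unless every block contains an even number of ones. In that case its value is
\begin{equation}\label{eq:forest}
\prod_{\text{blocks}}\uz_{i-1}^{\bc}(\chi_{s_i}),
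\end{equation}
where $i$ denotes the first position of the block.

\subsection{The $2$-color relations}

Let $m=m_{st}<\infty$, and let $\uz$ be a word in $s$ and $t$. Call a morphism $\xi:R\to B_{\uz}$ \emph{uniform} if $\xi(1)$ takes the value $\pi$ on all of $\Sub^1(\uz)$. A uniform morphism exists for every $\uz$, namely $1\mapsto\sum_ja_j\otimes1\otimes\cdots\otimes1\otimes a_j'$. It is unique, because $\xi(1)$ vanishes outside $\Sub^1(\uz)$.

If $\uz$ begins with $r$, define
\[\rot(\xi)=(\cap\otimes\id)\circ(\id_r\otimes\xi\otimes\id_r)\circ\cup.\]
This moves the first strand to the last position. Let $\Omega_{s,t}:\varnothing\to(s,t,\ldots,s,t)$ be the diagram with $2m$ outputs obtained from $\beta_{ts}$ by bending its inputs up on the right.

\begin{lemma}\label{lem:uniform}
If $\xi$ is uniform, then so is $\rot(\xi)$. The morphism $\Omega_{s,t}$ is uniform.
\end{lemma}
\begin{proof}
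Each value of $\rot(\xi)(1)$ on $\Sub^1$ has the form $\chi_r\cdot h(\pi)/h(\chi_r)$ with $h\in\{1,r\}$. This equals $\pi$, since $\pi/\chi_r$ is $r$-invariant.

For $\Omega_{s,t}$, the nested cups and \eqref{eq:beta} give values of the form
\[\ub^{\be}(\pi)\prod_{i=1}^m\frac{\ub_{i-1}^{\be}(\chi_{s_i})}{\ub_i^{\be}(\chi_{s_i})}
=\ub^{\be}(\pi)\prod_{i=1}^m\frac{\ub_{i-1}^{\be}(\pi)}{\ub_i^{\be}(\pi)}=\pi.\qedhere\]
\end{proof}

Now take $\uz=(s,t,\ldots,s,t)$ of length $2m-2$. By Theorem~\ref{thm:forward}, the uniform morphism is $\sum_{\be\in\Sub^1(\uz)}c_{\be}\oLL_{\be}$, where
\begin{equation}\label{eq:jwrec}
c_{\be}=\frac{1}{\gamma(\be)}\Bigl(\pi-\sum_{\substack{\bff\in\Sub^1(\uz)\\ \bff>\be}}c_{\bff}\,b_{\bff}(\be)\Bigr)\in R.
\end{equation}
For these subexpressions, the elements $\uz_i^{\be}$ all have length less than $m$. Hence each $\oLL_{\be}$ is a forest, and $b_{\bff}(\be)$ is given by \eqref{eq:forest}.

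We let $\JW_{s,t}$ be this combination of forests, or any other combination of forests that evaluates to the uniform morphism. By Lemma~\ref{lem:uniform}, one may take $\JW_{t,s}=\rot(\JW_{s,t})$.

For each ordered pair $(s,t)$ with $m_{st}<\infty$, we impose the relations
\begin{align}
\rot(\Omega_{s,t})&=\Omega_{t,s},\label{eq:cyc}\\
(\id_s\otimes\beta_{st})\circ(\nu\otimes\id)&=(\beta_{ts}\otimes\id)\circ(\id\otimes\nu)\circ\beta_{st},\label{eq:assoc}\\
(\id\otimes\epsilon\otimes\id_t)\circ\Omega_{s,t}&=(\id\otimes\nu)\circ\JW_{s,t}.\label{eq:dot}
\end{align}
In \eqref{eq:assoc}, both sides are maps $\ua\to s\ub$. The map $\nu$ acts on the first strand on the left side, and on the last strand on the right side.

Relations \eqref{eq:cyc} and \eqref{eq:dot} hold in $\KBS$ because both sides are uniform. For \eqref{eq:assoc}, let $\be$ and $\bff$ express the same element $w$. The $(\bff,\be)$-entry of the left side is $w(\pi)/\zeta(\be)$. The right side has the same entry, multiplied by a row sum of $\Lambda(\beta_{ts})$. That row sum is $1$ by \eqref{eq:rowsum}.

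\begin{proof}[Proof of Theorem~\ref{thm:closed} \textup{(1)} and \textup{(2)}]
We check uniformity using \eqref{eq:forest}. A subexpression is specified by the set of positions of its ones. Put $p=\chi_s$ and $q=\chi_t$. The case $m=2$ is immediate.

For $m=3$, we have $\pi=pq(p+q-pq)$. At $\{1,3\}$ only $[13]$ contributes, and at $\{2,4\}$ only $[24]$ contributes. Each gives $\pi$. At the empty set the value is $pq^2+p^2q-p^2q^2=\pi$.

For $m=4$, put $L=\ee^{-\alpha_s}$, $p'=t(p)=1-LT^2$ and $q'=s(q)=1-LT$. Then $\pi=pqp'q'$. The set $\Sub^1$ has ten elements. At each of $\{1,2,4,5\}$, $\{2,3,5,6\}$ and $\{1,3,4,6\}$, a single term contributes, and it gives $\pi$. At the other seven, after canceling common factors, the required identities are:
\begin{align*}
\{1,3\},\{3,5\}:&\quad p+(1+T)q-(1+T)pq=p',\\
\{1,5\}:&\quad s(p)+(1+T)q'-s(p)q'=p',\\
\{2,4\},\{4,6\}:&\quad q+p-pq=q',\\
\{2,6\}:&\quad t(q)+p'-t(q)p'=q',\\
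\varnothing:&\quad 3pq+p^2+(1+T)q^2-3p^2q-(3+2T)pq^2+(2+T)p^2q^2=p'q'.
\end{align*}
The first four follow by substituting $p=1-L$ and $q=1-T$. In the last, both sides equal $(1+T)q^2+(T+2T^2)pq+T^3p^2$.
\end{proof}

\subsection{The $3$-color relations}

By a theorem of Tits, the loops in the graph of rexes of any element of $W$ are generated by backtracks, by squares coming from disjoint braid moves, and by Zamolodchikov cycles placed inside longer words (see \cite[\S4.2]{EW}). There is one Zamolodchikov cycle for each finite standard parabolic subgroup of rank $3$. We describe it by two paths $p,q$ with the same endpoints.

\begin{itemize}
\item \emph{Type $A_1\times I_2(m)$.} Let $u$ commute with $s$ and $t$. The paths go from $\ua u$ to $u\ub$. One applies $\beta_{st}$ and then moves $u$ to the left, and the other does these in the opposite order.
\item \emph{Type $A_3$.} Writing $\sim$ for commutations, the paths are
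\begin{gather*}
121321\to212321\to213231\sim231213\to232123\to323123,\\
121321\sim123121\to123212\to132312\sim312132\to321232\to321323\sim323123.
\end{gather*}
\item \emph{Types $B_3$ and $C_3$.} Let $m_{12}=4$ and $m_{23}=3$, and put $c=32123$. The letters $1$ and $2$ pass through $c$ by
\[1c\sim312123\to321213\sim c1,\qquad 2c\to323123\sim321323\to c2.\]
The paths go from $1212\,c$ to $c\,2121$. One applies $\beta_{12}$ and then passes the four letters through $c$. The other passes them first.
\end{itemize}
In each case, we impose the relation
\begin{equation}\label{eq:zam}
\beta_p-\beta_q=\sum_ic_i(\beta_p-\beta_q)\,\dLL_i,
\end{equation}
with the coefficients of \eqref{eq:rec}. It holds in $\KBS$ by Theorem~\ref{thm:forward}. Both rex moves have $(\one,\one)$-entry $1$, so the double leaf through the longest element has coefficient zero. Every term on the right therefore passes through a shorter word.

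\begin{proof}[Proof of Theorem~\ref{thm:closed} \textup{(3)}]
If $m_{su}=2$, then all nonzero entries of $\Lambda(\beta_{su})$ equal $1$. In type $A_1\times I_2(m)$, the reflection $u$ fixes the entries of $\Lambda(\beta_{st})$. Hence $\beta_p=\beta_q$.

In type $A_3$, the entries are universal expressions in the $\ee^{\alpha_i}$. We may therefore work with $GL_4$ over $\Z$, where $\chi_i=(X_i-X_{i+1})/X_i$. Let $\zeta^{\mathrm{add}}$ and $\pi^{\mathrm{add}}$ be defined using $X_i-X_{i+1}$ in place of $\chi_i$.

Consider a subexpression $\be$ of $(i,i+1,i)$ with partial products $g_1,g_2$ and $g_3=w$. The reflection $s_{i+1}$ fixes $X_i$, and $s_i$ fixes $X_iX_{i+1}$. Hence
\[\frac{\zeta^{\mathrm{add}}(\be)}{\zeta(\be)}=g_1(X_i)\,g_2(X_{i+1})\,g_3(X_i)=w(X_i^2X_{i+1})=\frac{w(\pi^{\mathrm{add}})}{w(\pi)}.\]
So $\beta_{i,i+1}$ has the same matrix as the classical $6$-valent vertex over $\Z[X_1,\ldots,X_4]$. Our two paths use only these vertices and commutations. The corresponding classical morphisms agree by the Elias--Khovanov relation \cite{EK}; see also \cite{ElThick}, where this is phrased as independence of the oriented path.
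\end{proof}

\begin{definition}
The category $\KD$ is the quotient of the free monoidal category on the generators by the relations of \S\ref{ss:one}, the relations \eqref{eq:cyc}--\eqref{eq:dot} and \eqref{eq:zam}, and the images of all of these under $\DD$.
\end{definition}

We have shown that evaluation defines a monoidal functor $\KD\to\KBS$.

\section{Completeness of the Relations}

We now work in $\KD$. Let $F_n$ be the span of the diagrams of width at most $n$. Let $N_n^k\subset F_n$ be the span of those in which some word of length less than $k$ occurs. These spaces are stable under $\DD$ and under multiplication by boxes.

\subsection{Local consequences}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item On a word of length $k$, any box is congruent modulo $N_k^k$ to a box on the far left.
\item The composite of $\beta_{st}$ with $\epsilon$ on any one output is a combination of diagrams of width at most $m_{st}$ that contain no $\beta$.
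\item Two rex moves between the same rexes of length $k$ are congruent modulo $N_k^k$.
\item If $\ux$ is not reduced and $|\ux|=k$, then $\id_{\ux}\in N_k^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{eq:one}. For (2), use \eqref{eq:cyc} to rotate the dotted strand into the position required by \eqref{eq:dot}. Rotating back, we obtain a combination of forests, and these have the stated width.

Next, apply $\epsilon$ to the last output in \eqref{eq:assoc}. The right side becomes $\beta_{ts}\beta_{st}$, and the left side becomes a combination of forests $\ua\to\ua$. Each such forest either lies in $N_m^m$ or is the identity decorated with boxes. By (1), $\beta_{ts}\beta_{st}\equiv c\cdot\id$ for some $c\in R$. Evaluating in $\KBS$ and taking the $(\one,\one)$-entry gives $c=1$. Thus
\begin{equation}\label{eq:inv}
\beta_{ts}\beta_{st}\equiv\id\pmod{N_m^m}.
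\end{equation}
Statement (3) follows from \eqref{eq:inv}, \eqref{eq:zam} and the theorem of Tits. Finally, a word that is not reduced can be changed by braid moves into one containing a factor $ss$. So (4) follows from \eqref{eq:inv} and \eqref{eq:neck}.
\end{proof}

\subsection{Double leaves span}

\begin{proposition}\label{prop:span}
The following statements hold for every $n\ge0$.
\begin{enumerate}
\item[$(A_n)$] Every element of $F_n$ with target $\rex(w)$ is an $R$-combination of light leaves modulo $N_n^{\ell(w)}$.
\item[$(B_n)$] A diagram of width at most $n$ in which a word of length $k$ occurs is an $R$-combination of double leaves through elements of length at most $k$.
\end{enumerate}
\end{proposition}

We first show that $(A_n)$ implies $(B_n)$, by induction on $k$. Elements of $N_n^k$ are covered by the induction hypothesis. If the given word is not reduced, then the diagram lies in $N_n^k$ by Lemma~\ref{lem:local} (4). If it is a rex for $w$, then Lemma~\ref{lem:local} (3) lets us assume that it is $\rex(w)$. Cut the diagram at this word. Applying $(A_n)$ to the lower half and to the flip of the upper half gives $(B_n)$.

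The statement $(A_0)$ is clear. From now on, assume $(A_{n-1})$ and $(B_{n-1})$, and abbreviate $F=F_{n-1}$. It remains to prove $(A_n)$.

\begin{lemma}\label{lem:peak}
Let $h:\uy\to\uq s$ lie in $F$, where $|\uy|\le n-2$. Then $(\id_{\uq}\otimes\mu)\circ(h\otimes\id_s)\in F$. Dually, $(\DD h\otimes\id_s)\circ(\id_{\uq}\otimes\nu)\in F$.
\end{lemma}
\begin{proof}
By $(B_{n-1})$, we may assume that $h$ is a double leaf. Write it as $(\oLL'\otimes\id_s)\circ\DD\sigma\circ\LL$, where $\sigma$ is a step map $\rex(u)s\to\rex(z)$. Both $u$ and $z$ have length at most $n-2$.

The diagrams $\LL\otimes\id_s$ and $\oLL'\otimes\id_s$ lie in $F$, and $\oLL'$ slides past $\mu$. It remains to consider $(\id\otimes\mu)\circ(\DD\sigma\otimes\id_s)$. In types $U0$, $U1$, $D0$ and $D1$ respectively, the Frobenius axioms identify it with
\[\id,\qquad(\id\otimes\mu)(\bar\rho\otimes\id_s),\qquad(\rho\otimes\id_s)(\id\otimes\nu\mu)(\bar\rho\otimes\id_s),\qquad(\rho\otimes\id_s)(\id\otimes\nu).\]
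Each of these has width at most $n-1$.
\end{proof}

\begin{proof}[Proof of $(A_n)$]
Fix $w$ with $k=\ell(w)\le n$, and put $\uw=\rex(w)$. We write $\equiv$ for congruence modulo $N_n^k$. For $|\ux|\le n$, let $M(\ux)$ be the $R$-span of $N_n^k$ and the light leaves, inside the morphisms $\ux\to\uw$.

Call a morphism $g:\ux'\to\ux$ \emph{admissible} if $M(\ux)\circ g\subset M(\ux')$. Composites and linear combinations of admissible morphisms are admissible. Since $\id_{\uw}\in M(\uw)$ by Lemma~\ref{lem:local} (3), it suffices to show that every layer $g$ of width at most $n$ is admissible. As $N_n^k\circ g\subset N_n^k$, we need only show that $\LL\circ g\in M(\ux')$ for each light leaf $\LL:\ux\to\uw$.

If $k=n$, then $\LL$ is a rex move. A box is handled by Lemma~\ref{lem:local} (1), and a layer $\beta$ by Lemma~\ref{lem:local} (3). For any other layer, $|\ux'|<n$ and so $\LL\circ g\equiv0$.

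Assume now that $k<n$. By $(A_{n-1})$, every element of $F$ with target $\uw$ lies in $M$. In particular, layers of width less than $n$ are admissible, so we assume that $g$ has width $n$. Once a letter $s$ is fixed, the symbols $v$, $\tau$ and $\rho$ have the meaning given to them in \S\ref{ss:leaves}.

\smallskip
\emph{Step 1. For $h\in F$, the following morphisms lie in $M$:}
\begin{enumerate}
\item[(i)] $\theta\circ(h\otimes\id_s)$, \emph{where $\theta:\uy s\to\uw$ lies in $F$;}
\item[(ii)] $\sigma\circ(h\otimes\id_s)$, \emph{where $\sigma:\rex(u)s\to\uw$ is a step map;}
\item[(iii)] $\tau\circ(\id_{\uv}\otimes\mu)\circ(h\otimes\id_s)$.
\end{enumerate}

Applying $(A_{n-1})$ to $\theta$ reduces (i) to instances of (ii) with $\ell(u)\le|\uy|$.

For (ii), use $(A_{n-1})$ and $(B_{n-1})$ to write $h$ as a combination of light leaves and of double leaves $\oLL'\circ\LL''$ through elements $y$ with $\ell(y)<\ell(u)$. The light leaves contribute light leaves. For the other terms, we claim that $\theta=\sigma\circ(\oLL'\otimes\id_s)$ lies in $F$. In type $U1$ its width is $k$. In type $U0$ it equals $\oLL'\circ(\id\otimes\epsilon)$. In types $D0$ and $D1$, Lemma~\ref{lem:peak} applies. So these terms are instances of (i) with $|\uy|<\ell(u)$. Induction on $\ell(u)$ now proves both (i) and (ii).

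For (iii), Lemma~\ref{lem:local} (3) gives $h=\bar\rho\rho h+\sum h_2h_1$, where $h_1,h_2\in F$ and the middle word has length at most $n-2$. The first term is an instance of (ii). By Lemma~\ref{lem:peak}, the others are instances of (i).

It follows from (ii) that every layer of the form $g_0\otimes\id_s$ is admissible. We may therefore assume that the generator in $g$ is on the far right.

\smallskip
\emph{Step 2. The generator is a box, $\epsilon$ or $\mu$.}

A box slides up to the right of $\uw$, where Lemma~\ref{lem:local} (1) applies.

For $\epsilon$, we have $\LL\circ g=(\id_{\uw}\otimes\epsilon)\circ(\LL\otimes\id_s)$. If $ws>w$, this is a light leaf. Otherwise, since $\id_{\uw}\equiv\rho\bar\rho$,
\[\LL\circ g\equiv\rho\circ(\id_{\uv}\otimes\id_s\otimes\epsilon)\circ(\bar\rho\LL\otimes\id_s).\]
By \eqref{eq:neck},
\[\id_s\otimes\epsilon=\mu-(\id_s\otimes\ee^{s\varpi_s})\circ\mu\circ(\id_s\otimes\ee^{-\varpi_s}\otimes\id_s).\]
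After moving the box $\ee^{s\varpi_s}$ to the left, both terms are instances of (iii).

For $\mu$, write $\LL=\sigma\circ(\LL_0\otimes\id_s)$. If $\sigma$ has type $U$, then $\LL\circ g$ is (iii) with $h=\LL_0\otimes\id_s$. If $\sigma$ has type $D$, then associativity of $\mu$ shows that it is (iii) with $h=(\id_{\uv}\otimes\mu)(\bar\rho\LL_0\otimes\id_s)$.

\smallskip
\emph{Step 3. The generator is $\eta$ or $\nu$.}

We show that $\LL\circ g\in F$. Write $\LL=\sigma\circ(\LL_0\otimes\id_s)$, where $\LL_0$ has target $\rex(u)$.

For $\eta$, we have $\LL\circ g=\sigma\circ(\id\otimes\eta)\circ\LL_0$. The morphism $\sigma\circ(\id\otimes\eta)$ is a box in type $U0$, has width $k$ in type $U1$, and equals $\tau\bar\rho$ in types $D0$ and $D1$. In each case it lies in $F$.

For $\nu$, if $\ell(u)\le n-2$, then $\sigma\in F$ and the dual statement in Lemma~\ref{lem:peak} applies. If $\ell(u)=n-1$, then $\ux'$ is a rex for $u$ ending in $s$, so $\sigma$ has type $D$. Thus
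\[\LL\circ g=\tau\circ(\id_{\uv}\otimes\mu)\circ(\bar\rho\LL_0\otimes\id_s)\circ(\id\otimes\nu).\]
Here $\bar\rho\LL_0$ is a rex move between two words ending in $s$. By Lemma~\ref{lem:local} (3), it equals $\rho_1\otimes\id_s+\sum h_2h_1$, where $\rho_1$ is a rex move, $h_1,h_2\in F$, and the middle word has length at most $n-2$. Since $\mu\nu=\id$, the first term contributes $\tau\circ(\rho_1\otimes\id_s)\in F$. The other terms contribute elements of $F$ by the two statements of Lemma~\ref{lem:peak}.

\smallskip
\emph{Step 4. The layer is $g=\id_{\ux_0}\otimes\beta_{st}$.}

At this point, the following layers of width at most $n$ are known to be admissible: those that contain no $\beta$, those that avoid the last strand, and those of width less than $n$.

If $\ux_0$ is not reduced, then by Lemma~\ref{lem:local} (4) we can write $\id_{\ux_0}=\sum h_2h_1$ through shorter words. Then $g=\sum(h_2\otimes\id)(\id\otimes\beta_{st})(h_1\otimes\id)$, and each factor is admissible.

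Suppose that $\ux_0$ is a rex for $u$, and that $us<u$ or $ut<u$. By Lemma~\ref{lem:local} (3) and the argument just given, we may assume that $\ux_0$ ends in $s$ or in $t$.

If $\ux_0$ ends in $s$, the source of $g$ contains a factor $ss$. Insert \eqref{eq:neck} there. Up to layers that contain no $\beta$, this replaces $g$ by the left side of \eqref{eq:assoc}, tensored with an identity on the left. On the right side of \eqref{eq:assoc}, one layer $\beta$ has width $n-1$ and the other avoids the last strand. So $g$ is admissible. If $\ux_0$ ends in $t$, the target of $g$ contains $tt$. We argue in the same way, using the flipped relation
\[(\mu\otimes\id)\circ(\id_t\otimes\beta_{st})=\beta_{st}\circ(\id\otimes\mu)\circ(\beta_{ts}\otimes\id).\]

Finally, suppose that $us>u$ and $ut>u$. Then $\ux=\ux_0\ub$ is reduced of length $n>k$. The subexpression defining $\LL$ therefore contains a zero, and its first zero has type $U0$. Sliding the corresponding dot down gives $\LL=\theta\circ\epsilon_i$, where $\theta\in F$ and $\epsilon_i$ is a dot on one strand of $\ux$. If this strand belongs to $\ux_0$, then the dot slides below $\beta_{st}$, which then has width $n-1$. Otherwise Lemma~\ref{lem:local} (2) applies. In both cases $\epsilon_i\circ g$ is admissible. Since $\theta$ lies in $M$, so does $\LL\circ g$.
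\end{proof}

This completes the proof of Proposition~\ref{prop:span}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $\KD\to\KBS$ is monoidal and essentially surjective. Every diagram has finite width, so by Proposition~\ref{prop:span} each morphism space of $\KD$ is spanned over $R$ by double leaves. By Theorem~\ref{thm:forward}, their images form an $R$-basis of the corresponding morphism space of $\KBS$. The functor is therefore fully faithful.
\end{proof}

\end{document}
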